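\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\ct}{\mathbin{\widehat\otimes}}
\newcommand{\re}[1]{\langle #1\rangle}
\newcommand{\curv}{\mathcal F}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{$L_\infty$ models of mapping spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buijs, F\'elix and Murillo showed that the components of $\map(X,Y)$ and
$\map^*(X,Y)$ are modeled by twisted and truncated convolution $L_\infty$
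algebras. We prove this with a single computation of homotopy groups, which
rests on a lifting lemma and on the fact that the volume form of a sphere has
square zero. Applied once to the mapping space and once to the realization of
the algebra, it shows that an explicit map between the two is a weak
equivalence. The same argument gives the models of the universal covers when
$X$ is infinite.
\end{abstract}

\section{Introduction}

Throughout, the ground field is $\Q$ and $f\colon X\to Y$ is a based map of
connected nilpotent CW-complexes of finite type. We write $\map_f(X,Y)$ and
$\map^*_f(X,Y)$ for the components of $f$ among free and among pointed maps.
The abbreviations CDGA, CDGC and DGL stand for commutative differential graded
algebra, cocommutative differential graded coalgebra and differential graded
Lie algebra. For finite $X$, Sullivan models of these components are due to
Haefliger \cite{Ha} and to Brown and Szczarba \cite{BS}. Buijs, F\'elix and
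Murillo \cite{BFM} gave the following description by $L_\infty$ algebras.

\medskip

Let $C$ be a CDGC model of $X$, let $L$ be an $L_\infty$ model of $Y$, and let
$\phi\colon C\to\cC_\infty(L)$ model $f$ (Section~\ref{prelim} has the
definitions). The complex $\Hom(C,L)$ is an $L_\infty$ algebra for the
convolution brackets
$\ell_k\circ(g_1\otimes\dots\otimes g_k)\circ\Delta^{(k-1)}$, $k\ge2$. The
morphism $\phi$ is a Maurer--Cartan element of this algebra, so it defines
twisted brackets
\[
\ell_k^\phi(g_1,\dots,g_k)=\sum_{j\ge0}\frac1{j!}\,
\ell_{j+k}(\phi,\dots,\phi,g_1,\dots,g_k).
\]
Call the twisted algebra $\Hom(C,L)^\phi$. The maps that vanish on $1\in C$
form an ideal $\Hom(\overline C,L)^\phi$. For an $L_\infty$ algebra $E$ and
$k\ge0$, let $E\re k$ be the subalgebra consisting of the cycles of degree $k$
and of all elements of higher degree. The main result of \cite{BFM}, in its
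free and pointed forms, is:

\begin{theorem}\label{free}
For $X$ finite, $\Hom(C,L)^\phi\re0$ is an $L_\infty$ model of $\map_f(X,Y)$.
\end{theorem}

\begin{theorem}\label{pointed}
For $X$ finite, $\Hom(\overline C,L)^\phi\re0$ is an $L_\infty$ model of
$\map^*_f(X,Y)$.
\end{theorem}

For infinite $X$ the target has to be rational. This is assumed in the proof
given in \cite{BFM}, and Example~\ref{example} shows that it is necessary.

\begin{theorem}\label{infinite}
For $X$ of finite type, $\Hom(C,L)^\phi\re1$ and
$\Hom(\overline C,L)^\phi\re1$ are $L_\infty$ models of the universal covers
of $\map_f(X,Y_\Q)$ and $\map^*_f(X,Y_\Q)$.
\end{theorem}

Several proofs are known. The original one identifies the convolution algebra
with an algebra of derivations, which by \cite{BM} is dual to the
Haefliger--Brown--Szczarba model, and then takes a limit over the skeleta of
$X$. Lazarev \cite{La} obtains a variant from Hinich's model structure on
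coalgebras. Campos and Fuentes \cite{CF} have recently modeled free mapping
spaces in much greater generality, by developing a homotopy theory of curved
Lie algebras.

The simplest proof known to us, and the closest to ours, is Berglund's
\cite{Be1}. It has two parts. One computes the homotopy groups of the
Maurer--Cartan space of a complete $L_\infty$ algebra, using Getzler's horn
fillers, the Campbell--Hausdorff formula and a tower of fibrations. The other
identifies the whole mapping space with such a Maurer--Cartan space (see also
\cite{Ban}). The first part has been shortened by Robert-Nicoud and Vallette
\cite{RV} within their integration theory, and for DGL's by Berglund
\cite{Be2} using the gauge group.

\medskip

We compute homotopy groups directly in the mapping space
(Proposition~\ref{spheres}), which makes the second part unnecessary. With $X$
a point, the same proposition gives the homotopy groups of the realization of
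the proposed model. An explicit map from this realization to the mapping space
matches the two answers, and the theorems follow. Since that map induces
homomorphisms, the proposition only has to provide a bijection of sets. It
therefore needs no group law, no tower of fibrations and no model structure,
and one lifting lemma suffices to prove it. No earlier model of a mapping space
is used. The general results that we quote are listed in Theorem~\ref{quoted};
they serve to translate the conclusion into the language of models.

It is this arrangement that we believe to be new. The ingredients are known.
The representatives $\omega x$ in Proposition~\ref{spheres} are Berglund's, and
a remark in \cite[\S4]{Be1}, credited there to the referee, proposes to exploit
the fact that multiplication by $\omega$ is a quasi-isomorphism. Homotopy
groups of mapping spaces were expressed through derivations, that is, through
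square-zero extensions, in \cite{BL,LS,BM}. Lemma~\ref{lifting} is Sullivan's
lifting lemma in the Maurer--Cartan form of \cite{Hi,Ge}, and
Lemma~\ref{deform}(i) is an easy instance of the Goldman--Millson theorem
\cite{DR}.

\section{$L_\infty$ algebras and rational homotopy types}\label{prelim}

We follow \cite{FHT} for rational homotopy theory and \cite{Ge,Ko} for
$L_\infty$ algebras. The bracket $\ell_k$ has degree $k-2$, and signs are
normalized as in \cite{Ge}. An $L_\infty$ morphism is a morphism $\gamma$ of
the coalgebras $\cC_\infty(-)$. It has components $\gamma_k$ of degree $k-1$,
and it is a quasi-isomorphism if $\gamma_1$ is. For degree reasons it restricts
to the truncations $E\re k$. If $L=L_{\ge0}$ has finite type, the dual of
$\cC_\infty(L)$ is a CDGA $\cC^\infty(L)=(\Lambda V,d)$ with $V=(sL)^\sharp$.
CDGA's and CDGC's are non-negatively graded, and CDGC's are coaugmented and
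conilpotent. We write $B[t,dt]=\Lambda(t,dt)\otimes B$.

Spaces are treated as simplicial sets. Let $A(K)$ be the CDGA of polynomial
forms on $K$. Restriction to a subcomplex $K'$ is surjective, and its kernel
$A(K,K')$ computes $H^*(K,K';\Q)$. By the K\"unneth formula, for finite $K$ the
product of forms is an injective quasi-isomorphism
\begin{equation}\label{kunneth}
A(K,K')\otimes A(X,X')\longrightarrow A(K\times X,\;K'\times X\cup K\times X').
\end{equation}

Let $L=L_{\ge0}$ be an $L_\infty$ algebra. For a cochain complex $B$ put
\[
(B\ct L)_n=\prod_p B^p\otimes L_{n+p}.
\]
If $B$ is a CDGA, this is an $L_\infty$ algebra by extension of scalars. An
element $z$ of degree $-1$ has no component with $p=0$. Hence the twisted
brackets $\ell^z_k$ and the curvature
$\curv(z)=\sum_{k\ge1}\frac1{k!}\ell_k(z,\dots,z)$ are finite sums in each
factor. The set $\MC(B\ct L)$ of Maurer--Cartan elements is defined by
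$\curv(z)=0$. Multilinearity and the Jacobi identities give the Taylor and
Bianchi formulas \cite[\S4]{Ge}:
\begin{equation}\label{taylor}
\curv(z+\alpha)=\curv(z)+\sum_{k\ge1}\frac1{k!}\,\ell^z_k(\alpha,\dots,\alpha),
\qquad \ell_1^z\,\curv(z)=0 .
\end{equation}

The \emph{realization} of $L$ is the simplicial set
$\re L=\MC(A(\Delta^\bullet)\otimes L)$. Its only vertex is $0$. If $K$ is
finite or $L$ has finite type, the maps $K\to\re L$ are the elements of
$\MC(A(K)\ct L)$, because $-\otimes L_q$ then commutes with the limit that
defines $A(K)$. If $L$ has finite type, $\MC(B\ct L)$ is the set of CDGA
morphisms $\cC^\infty(L)\to B$, so $\re L$ is the Sullivan realization of
$\cC^\infty(L)$.

\begin{definition}
An $L_\infty$ algebra $L=L_{\ge0}$ is \emph{degreewise nilpotent} if it has a
filtration by subcomplexes $L=L^{(0)}\supset L^{(1)}\supset\cdots$, eventually
zero in each degree, with $\ell_j(L^{(k)},L,\dots,L)\subset L^{(k+1)}$ for all
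$j\ge2$.
\end{definition}

\begin{remark}\label{nilpotent}
(1) A positively graded $L$ is degreewise nilpotent: take $L^{(k)}=L\re k$.

(2) An $L=L_{\ge0}$ of finite type is degreewise nilpotent if and only if
$\cC^\infty(L)$ is a Sullivan algebra (compare \cite[\S2]{Be1}). Indeed, by
taking annihilators, a filtration as above amounts to an exhaustive filtration
$0=V(0)\subset V(1)\subset\cdots$ of $V$ with
$dV(k+1)\subset V(k+1)\oplus\Lambda^{\ge2}V(k)$. A Sullivan filtration has this
property. Conversely, such a filtration becomes a Sullivan filtration once we
insert the terms $V(k)+(V(k+1)\cap\ker d_1)$, where $d_1$ is the linear part of
$d$.
\end{remark}

\begin{definition}\label{models}
(1) An \emph{$L_\infty$ model} of a nilpotent space $Z$ of finite type is an
$L_\infty$ algebra $L$ of finite type for which $\cC^\infty(L)$ is a Sullivan
model of $Z$, or any $L_\infty$ algebra quasi-isomorphic to such an $L$. For a
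simply connected $Z$ of arbitrary type, it is an $L_\infty$ algebra
quasi-isomorphic to Quillen's DGL $\lambda(Z)$ \cite{Qu}.

(2) Let $m\colon\cC^\infty(L)=\Lambda V\to A(Y)$ be a Sullivan model of finite
type. We say that $C$ and $\phi\colon C\to\cC_\infty(L)$ \emph{model} $X$ and
$f$ if $\phi^\sharp\colon\Lambda V\to C^\sharp$ and
$A(f)m\colon\Lambda V\to A(X)$ are joined by a chain of quasi-isomorphisms of
augmented CDGA's under $\Lambda V$. Any other model of $Y$ is taken together
with a quasi-isomorphism $\theta$ to such an $L$, and the condition is imposed
on $\theta\phi$.
\end{definition}

Diagrams that commute up to based homotopy are covered by (2), since a homotopy
and its two evaluations form a chain under $\Lambda V$.

\begin{theorem}\label{quoted}\mbox{}
\begin{enumerate}
\item[(i)] {\rm\cite{Su}, \cite[\S\S9--11]{BG}} If $\cC^\infty(L)$ is a
Sullivan algebra of finite type, it is a Sullivan model of $\re L$. If
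$m\colon\cC^\infty(L)\to A(Y)$ is moreover a quasi-isomorphism, with $Y$
nilpotent, the corresponding map $Y\to\re L$ is a rationalization.
\item[(ii)] {\rm\cite[II.2, II.3]{HMR}} If $X$ is finite and $Y$ is nilpotent,
then $\map_f(X,Y)$ is nilpotent and $\map_f(X,Y)\to\map_f(X,Y_\Q)$ is a
rationalization. The same is true for pointed maps.
\item[(iii)] {\rm\cite[\S4]{Ko}} Two $L_\infty$ algebras joined by a chain of
quasi-isomorphisms are joined by a single one, in either direction.
\item[(iv)] A positively graded $L_\infty$ algebra is quasi-isomorphic to a
positively graded DGL {\rm\cite[\S11.4]{LV}}. A positively graded DGL $G$ is
quasi-isomorphic to $\lambda(\re G)$ {\rm\cite{FFM}, \cite[Theorem 8.1]{Be2}}.
\end{enumerate}
\end{theorem}

Part (iv) is needed only for Theorem~\ref{infinite}, whose statement involves
$\lambda$.

\section{Models for the components of mapping spaces}

We treat free and pointed maps together by letting $X'\subset X$ be empty in
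the first case and the base point in the second. Let $L$ be degreewise
nilpotent, and assume that $L$ has finite type or that $X$ is a point. Fix a
map $X\to\re L$, that is, an element $z\in\MC(A(X)\ct L)$. Put
\[
I=A(X,X'),\qquad N=(I\ct L,\{\ell^z_k\}),
\]
and let $M$ be the simplicial set of maps $X\to\re L$ that agree with $z$ on
$X'$, based at $z$. The three theorems of the introduction will follow from:

\begin{theorem}\label{main}
Let $G$ be degreewise nilpotent and let $\gamma\colon G\to N$ be an $L_\infty$
morphism. Then
\[
e(\alpha)=z+\sum_{k\ge1}\frac1{k!}\,\gamma_k(\alpha,\dots,\alpha)
\]
defines a based map $e\colon\re G\to M$. For each $n\ge1$, $\pi_n(e)$ is an
isomorphism if and only if $H_{n-1}(\gamma_1)$ is.
\end{theorem}

We start with the lifting lemma.

\begin{lemma}\label{lifting}
If $B\to B'$ is a surjective quasi-isomorphism of CDGA's, then
$\MC(B\ct L)\to\MC(B'\ct L)$ is surjective.
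\end{lemma}

\begin{proof}
The kernel $R$ is acyclic, so there is $h\colon R\to R$ with $dh+hd=1$. Then
$\ell_1h+h\ell_1=1$ on each $R_k=R\ct L^{(k)}$. A bracket of length at least
two with an entry in $R_k$ lies in $R_{k+1}$.

Let $u_0\in(B\ct L)_{-1}$ be any lift of a given Maurer--Cartan element, so
that $\curv(u_0)\in R_0$. If $\curv(u_k)\in R_k$, put
$u_{k+1}=u_k-h\curv(u_k)$. The two formulas in \eqref{taylor} give, in turn,
the two congruences in
\[
\curv(u_{k+1})\equiv\curv(u_k)-\ell_1h\curv(u_k)=h\ell_1\curv(u_k)\equiv0
\pmod{R_{k+1}}.
\]
The sequence $u_k$ is eventually constant in each factor $B^p\otimes L_{p-1}$.
Its limit is a lift whose curvature lies in $\bigcap_kR_k=0$.
\end{proof}

Applied to the restriction of forms from a simplex to a horn, the lemma shows
that $\re L$ is a Kan complex. Hence so is $M$.

Let $J$ be a commutative differential $A(X)$-algebra without unit, so that
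$A(X)\oplus J$ is a CDGA. Define
\[
\MC_z(J)=\{\alpha\in(J\ct L)_{-1}:\ \curv(z+\alpha)=0\}.
\]
We write ``$\alpha_0\sim\alpha_1$ in $J$'' if some element of $\MC_z(J[t,dt])$
takes these values at $t=0$ and $t=1$.

The basic example is the following. For $n\ge1$ let
$S=\Delta^n/\partial\Delta^n$ and $\omega=dt_1\cdots dt_n\in A(S,*)$. The form
$\omega$ is a cocycle, its class spans $H^*(S,*;\Q)$, and $\omega^2=0$. Thus
$\omega I=\Q\omega\otimes I$ is an $A(X)$-algebra with zero product.

\begin{lemma}\label{deform}\mbox{}
\begin{enumerate}
\item[(i)] Let $J'\subset J$ be an $A(X)$-subalgebra whose inclusion is a
quasi-isomorphism. For every $\alpha\in\MC_z(J)$ there is
$\alpha'\in\MC_z(J')$ with $\alpha'\sim\alpha$ in $J$.
\item[(ii)] The elements of $\MC_z(\omega I)$ are the $\omega x$ with
$x\in N_{n-1}$ a cycle. Moreover, $\omega x_0\sim\omega x_1$ in $\omega I$ if
and only if $x_0$ and $x_1$ are homologous.
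\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P=\{p\in J[t,dt]:p(0)\in J'\}$. It is the direct sum of the constants
$J'$ and the acyclic complex of those $p$ with $p(0)=0$. So evaluation at $t=1$
is a quasi-isomorphism $P\to J$, and it is onto because it sends $ta$ to $a$.
By Lemma~\ref{lifting}, $z+\alpha$ lifts along $A(X)\oplus P\to A(X)\oplus J$.
The lift is $z+\beta$ with $\beta\in\MC_z(P)$, and we take $\alpha'=\beta(0)$.

(ii) Products vanish in $\omega I$ and in $\omega I[t,dt]$. In both cases
\eqref{taylor} therefore reduces $\curv(z+\omega x)=0$ to $\ell^z_1x=0$. Now
$\int_0^1\colon I[t,dt]\to I$ is an $A(X)$-linear chain homotopy between the
two evaluations, so the two ends of an $\ell_1^z$-cycle of $I[t,dt]\ct L$ are
homologous in $N$. Conversely, the cycle $x_0+\ell^z_1(ty)$ joins $x_0$ to
$x_0+\ell_1^zy$.
\end{proof}

\begin{proposition}\label{spheres}
For $n\ge1$, the assignment $x\mapsto z+\omega x$ induces a bijection
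$H_{n-1}(N)\to\pi_n(M)$.
\end{proposition}

\begin{proof}
For a finite pointed simplicial set $K$ put
\[
J(K)=A(K\times X,\;*\times X\cup K\times X').
\]
A based map $K\to M$ is a map $K\times X\to\re L$ that agrees with $z$ on
$*\times X\cup K\times X'$. These maps are exactly the $z+\alpha$ with
$\alpha\in\MC_z(J(K))$. Since $M$ is a Kan complex, $\pi_n(M)$ is the set of
based maps $S\to M$ modulo based homotopies $T\to M$, where
$T=(S\times\Delta^1)/(*\times\Delta^1)$.

The product of forms is a morphism $J(S)[t,dt]\to J(T)$ compatible with the two
ends. So elements related by $\sim$ in $J(S)$ define homotopic maps, and
Lemma~\ref{deform}(ii) shows that our assignment is well defined. By
\eqref{kunneth} the inclusion $\omega I\subset J(S)$ is a quasi-isomorphism, so
Lemma~\ref{deform}(i) shows that the assignment is surjective.

For injectivity, let $\alpha\in\MC_z(J(T))$ be a homotopy with ends
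$\omega x_0$ and $\omega x_1$. Then $\alpha\in\MC_z(U)$, where $U\subset J(T)$
is the subalgebra of forms with both ends in $\omega I$. The projection
$T\to S$ gives inclusions
\[
\omega I\subset U\subset J(T).
\]
Their composite is a quasi-isomorphism because $T\to S$ is a weak equivalence.
So is the second one: restriction to the ends maps $J(T)$ onto
$J(S)\times J(S)$, whence $J(T)/U\cong(J(S)/\omega I)^{\oplus2}$ is acyclic.
Thus Lemma~\ref{deform}(i) applies to $\omega I\subset U$ and gives a cycle $x$
with $\omega x\sim\alpha$ in $U$. Restricting to the two ends of $T$, we get
$\omega x\sim\omega x_0$ and $\omega x\sim\omega x_1$ in $\omega I$. By
Lemma~\ref{deform}(ii), $[x_0]=[x]=[x_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A $q$-simplex $\alpha$ of $\re G$ has coefficients in the nilpotent algebra
$A^{\ge1}(\Delta^q)$. Extend $\gamma$ linearly over $A(\Delta^q)$. The sum
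$\sum_k\frac1{k!}\gamma_k(\alpha,\dots,\alpha)$ is then finite, and it is a
Maurer--Cartan element of $A(\Delta^q)\otimes N$, as for any $L_\infty$
morphism \cite[\S4]{Ko}, \cite{DR}. Multiply forms and apply \eqref{taylor}:
$e(\alpha)$ is a Maurer--Cartan element of $A(\Delta^q\times X)\ct L$ that
agrees with $z$ on $\Delta^q\times X'$. This is a $q$-simplex of $M$. The
construction is natural in $\Delta^q$, and $e(0)=z$.

Now use Proposition~\ref{spheres} twice. For free maps from a point to $\re G$
it says that $x\mapsto\omega x$ is a bijection $H_{n-1}(G)\to\pi_n\re G$. For
$M$ it gives the bijection $H_{n-1}(N)\to\pi_n(M)$. Since $\omega^2=0$,
\[
e(\omega x)=z+\omega\,\gamma_1(x),
\]
so these bijections identify $\pi_n(e)$ with $H_{n-1}(\gamma_1)$.
\end{proof}

We return to the data $C$, $L$, $\phi$ of the introduction. Let $E$ be
$\Hom(C,L)^\phi$ in the free case and $\Hom(\overline C,L)^\phi$ in the pointed
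case. Form $N$ and $M$ from the Sullivan model $m$ of
Definition~\ref{models}(2) and the element $z=A(f)m$. By
Theorem~\ref{quoted}(i), the component of $z$ in $M$ is $\map_f(X,Y_\Q)$ or
$\map^*_f(X,Y_\Q)$. The morphism $\gamma$ will come from the following routine
comparison.

\begin{lemma}\label{change}
There is an $L_\infty$ quasi-isomorphism $E\to N$.
\end{lemma}

\begin{proof}
By Theorem~\ref{quoted}(iii) a chain of quasi-isomorphisms is enough. Note that
a complete filtered complex with differential $D$ is acyclic if $Dh+hD-1$
raises the filtration for some $h$. Indeed, the null-homotopic chain map
$Dh+hD$ is then invertible.

Suppose first that $\cC^\infty(L)$ is itself the source of $m$. Then
$\Hom(C,L)=C^\sharp\ct L$, and each link $B\to B'$ of the chain from $C^\sharp$
to $A(X)$ induces a strict morphism of twisted algebras. The cone of this
morphism is $R\ct L$, where $R$ is the acyclic cone of $B\to B'$, or of its
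restriction to the augmentation ideals in the pointed case. Filter it by the
$R\ct L^{(k)}$. The twisting terms of the differential raise this filtration,
so a contraction of $R$ serves as $h$.

In general we have a quasi-isomorphism $\theta\colon L\to L'$ to a model of
that kind. The convolutions
$\sum_j\frac1{j!}\theta_{j+k}(\phi,\dots,\phi,g_1,\dots,g_k)$ are the
components of the induced $L_\infty$ morphism
$\Hom(C,L)^\phi\to\Hom(C,L')^{\theta\phi}$. The cone of its linear part is
$\Hom(C,R)$, where $R$ is now the acyclic cone of $\theta_1$. Filter it by the
maps that vanish on the successive stages of the conilpotency filtration of
$C$. The terms containing $\phi$ raise this filtration, since the
Maurer--Cartan element $\phi$ vanishes on $1$. Again a contraction of $R$
serves as $h$. The same applies to $\overline C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{free} and~\ref{pointed}]
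Let $G=E\re0$. Assume first that $\cC^\infty(L)$ is the source of $m$ and that
$G$ has finite type, as happens when $\dim C<\infty$. The subcomplexes
$G\cap\Hom(C,L^{(k)})$ have zero intersection, so they eventually vanish in
each degree, and the brackets $\ell_j^\phi$ with $j\ge2$ raise $k$. Hence $G$
is degreewise nilpotent, and $\cC^\infty(G)$ is a Sullivan algebra by
Remark~\ref{nilpotent}(2).

The composite $G\subset E\to N$ is an isomorphism on $H_{\ge0}$. By
Theorem~\ref{main}, $e$ is a weak equivalence from the connected space $\re G$
to the component of $z$ in $M$. By Theorem~\ref{quoted}(i) and (ii),
$\cC^\infty(G)$ is therefore a Sullivan model of $\map_f(X,Y)$, or of
$\map^*_f(X,Y)$ in the pointed case.

For arbitrary $C$ and $L$, note that $N$ depends only on $m$ and $f$. The
minimal model of the finite nilpotent complex $X$ has finite type and bounded
cohomology, so it has a finite dimensional quotient by an acyclic ideal. Lift
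$A(f)m$ to the minimal model up to based homotopy, project to this quotient and
dualize. This gives a model of $f$ of the kind just treated, with convolution
algebra $E'$. By Lemma~\ref{change}, $E$ and $E'$ are quasi-isomorphic, and
hence so are $E\re0$ and $E'\re0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
By Theorem~\ref{quoted}(iii) and (iv) there is a quasi-isomorphism
$G\to E\re1$ from a positively graded DGL. By Remark~\ref{nilpotent}(1),
Theorem~\ref{main} applies to the composite $G\to E\re1\subset E\to N$, and
shows that $e\colon\re G\to M$ is an isomorphism on $\pi_n$ for $n\ge2$. The
space $\re G$ has a single $1$-simplex, so it is simply connected. Thus $e$
lifts to a weak equivalence from $\re G$ to the universal cover of the
component of $z$. By Theorem~\ref{quoted}(iv), $\lambda$ of this cover is
quasi-isomorphic to $G$, and hence to $E\re1$.
\end{proof}

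\begin{example}\label{example}
In Theorem~\ref{infinite} one cannot replace $Y_\Q$ by $Y$. Take
$X=\bigvee_{k\ge3}S^k$, $Y=S^3$ and $f$ constant. With $C=H_*(X;\Q)$ and $L$
one dimensional in degree $2$, the algebra $\Hom(\overline C,L)$ lies in
negative degrees, so its truncation is zero. However,
$\pi_2\map^*_f(X,Y)=\prod_{k\ge5}\pi_k(S^3)$ has elements of infinite order,
because by Serre's theorem $\pi_{2p}(S^3)$ has an element of order $p$ for
every prime $p$.
\end{example}

\end{document}
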